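\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[]{Exponentially Many Critical Points of the\\ Green Energy on compact surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Logarithmic energy, Green energy, point vortices, energy landscape.}

\begin{abstract}
Numerical experiments suggest that the logarithmic energy $\sum_{i<j}\log\|x_i-x_j\|^{-1}$ of $N$ points on $\mathbb S^2$ has exponentially many critical points, even after rotations and permutations are factored out. We prove this. More generally, on every compact surface without boundary the Green energy $\sum_{i<j}G(x_i,x_j)$ has at least $e^{cN}$ pairwise non-congruent critical points for all large $N$. These critical points are almost optimally distributed in the Wasserstein distance.
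\end{abstract}

\maketitle

\section{Introduction}
In how many ways can $N$ equal charges be at rest on a sphere? For the logarithmic interaction, this asks for the number of critical points of
$$ \sum_{i<j}\log\frac{1}{\|x_i-x_j\|},\qquad x_1,\dots,x_N\in\mathbb S^2 .$$
These are also the stationary configurations of identical point vortices \cite{aref}, and approximating the lowest one is Smale's seventh problem \cite{smale}. The difficulty of such problems is commonly attributed to an exponential number of equilibria. This growth was observed for local minima by Erber \& Hockney \cite{erber} in the Thomson problem, and by Calef, Griffiths \& Schulz \cite{calef} for several kernels. Amore, Figueroa \& Ramos \cite{amore} searched for all critical points of the logarithmic energy with $N\le 24$, and their counts follow $0.17\,e^{0.48N}$.

Much less has been proved. Morse theory, used for vortices by Palmore \cite{palmore}, gives about $N!$ labelled critical points, which is what relabelling a single one gives. Symmetry produces special families \cite{aref,oneil}, and existence results on general surfaces can be found in \cite{daprile}. The closest rigorous result is due to Cl\'ement \& Steinerberger \cite{clement}. They discuss the expected exponential growth on $\mathbb S^2$ and obtain $\exp(c\sqrt N)$ critical points for certain Riesz energies on the flat torus.

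The question makes sense on any smooth, compact, connected Riemannian surface $\Sigma$ without boundary. Let $G$ be the Green's function of $-\Delta$ with mean value 0. The Green energy of Beltr\'an, Corral \& Criado del Rey \cite{beltran} is
$$E(x_1,\dots,x_N)=\sum_{i<j}G(x_i,x_j).$$
On $\mathbb S^2$ this is the logarithmic energy, up to normalization.

\section{Main Result}
\subsection{Main Result.} Two configurations are \emph{congruent} if they differ by a permutation and an isometry of $\Sigma$.

\begin{theorem}
There is $c>0$, depending on $\Sigma$, such that for all sufficiently large $N$ the Green energy has at least $e^{cN}$ pairwise non-congruent critical points. They can be chosen to satisfy $E\le \min E+N(\log N)^3$.
\end{theorem}

In particular, these equilibria do not come from crowding the points onto a few curves.

\begin{corollary} If $dx$ is the normalized area measure, these critical points satisfy
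$$W_2\Big(\frac1N\sum_{i=1}^N\delta_{x_i},dx\Big)\lesssim_\Sigma\frac{(\log N)^{3/2}}{\sqrt N}.$$
\end{corollary}

One could worry that the count is produced by a single continuous family of equilibria. On the sphere we rule this out, and the exponent is then sharp up to a logarithm.

\begin{theorem}
Let $\mathcal N(N)$ be the number of connected components of the set of critical points of the logarithmic energy on $\mathbb S^2$, counted up to congruence. For all large $N$,
$$e^{cN}\le \mathcal N(N)\le e^{CN\log N}.$$
\end{theorem}

Our constant $c$ is extremely small. The argument says nothing about the number of local minima, nor about the kernel $1/\|x-y\|$.

\subsection{Outline.} We divide the surface into nested compartments by thin \emph{walls}, each made of dense concentric rings of points. Such rings are very unstable. However, their sizes can be tuned so that a wall hardly responds to external fields, and it can then be treated as a rigid object. We solve for the points in the walls and minimize over everything else, with a small reward for each wall that is kept. A minimizer turns out to be a true critical point of $E$ in which most walls are present. We cannot tell where the walls end up, but we know how they are nested, and there are exponentially many nesting patterns.

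\subsection{Related results.} The linearization at a regular polygon is due to Havelock \cite{havelock}. Equilibria supported on several circles were recently studied in the continuum by Garc\'ia-Azpeitia \& Hudson \cite{garcia}. Tuning concentric layers to cancel a multipole response is a known idea in conductivity, see Ammari, Kang, Lee \& Lim \cite{ammari}. We avoid resonances by averaging over a parameter, as in Wegner's estimate \cite{wegner}, and we use the `Swiss cheese' packing of Lieb \& Lebowitz \cite{lieb}. Bounding an energy from below by smearing charges and using positivity goes back to Onsager \cite{onsager}; see Steinerberger \cite{stein} for Green energies. The Corollary uses the Wasserstein inequality of \cite{stein}.

\section{Proofs}
\subsection{Conventions.} Rescale $\Sigma$ to have area $\pi N$ and let $\sigma$ be the area measure divided by $\pi$. Multiplying $G$ by $2\pi$ and adding a constant, we may assume
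$$\Delta_xG(x,y)=2/N-2\pi\delta_y,\qquad G(x,y)=-\log d(x,y)+O(1).$$
For a charge distribution $\xi$ we write
$$U^\xi=\int G(\cdot,y)\,d\xi(y),\qquad I(\xi)=\frac12\iint_{x\ne y}G\,d\xi\, d\xi .$$
Thus $E=I(\sum\delta_{x_i})$. If $\xi$ has mass 0, no atoms and finite energy, then $I(\xi)=\frac1{4\pi}\int|\nabla U^\xi|^2$. Constants $C_0$ depend only on the original surface.

A quantity is \emph{elementary} in some parameters if it is bounded by a tower of exponentials of fixed height in them. Effective quantifier elimination \cite[Chapter 14]{basu}, together with the usual bound on the roots of an integer polynomial, gives the following.

\smallskip
(QE) \emph{If a first-order formula over $\mathbb R$ with rational coefficients has a solution, then it has one whose size is elementary in the length of the formula.}

\subsection{Transparent rings.} Fix $f\le10^{-3}$. A \emph{design} is a list of positive numbers $a_1,\dots,a_J$, with $J\ge 20$ even, such that
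$$a_1,a_J\in[f,1.1f],\qquad a_2+\dots+a_{J-1}\le f/10 .$$
Put $Q_J=1$ and
$$Q_{j-1}=\frac{1-a_j}{1+a_j}Q_j,\qquad r_j^2=\frac{Q_{j-1}+Q_j}2,\qquad q_j=Q_j-Q_{j-1}=2a_jr_j^2 .$$
In the plane, place the charge $Q_0\ge1-4.6f$ at the origin and spread $q_j$ over $|z|=r_j$. Each circle is then in equilibrium in the potential $|z|^2/2$.

Write $z=e^{s+i\vartheta}$ and $s_j=\log r_j$. Add a small harmonic potential $h(s)\cos k\vartheta$ with $k\ge1$, and displace circle $j$ by $x_je^{i(1+k)\vartheta}+y_je^{i(1-k)\vartheta}$. Omitting the factor $\cos k\vartheta$, the displacement creates to first order the potential
$$-2a_jr_jx_je^{k(s-s_j)}\ \text{ for } s<s_j,\qquad 2a_jr_jy_je^{-k(s-s_j)}\ \text{ for } s>s_j .$$
Let $g_j$ be $h$ plus the contributions of the other circles. The linearized equilibrium equations, derived in the proof of Lemma 2, are
\begin{equation}\label{lin}
(2-ka_j)(x_j+y_j)=-g_j'(s_j)/r_j,\qquad a_j(x_j-y_j)=g_j(s_j)/r_j .
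\end{equation}
Let $\Phi$ be $h$ plus the contributions of all circles. Its jumps determine $x_j$ and $y_j$, and \eqref{lin} is equivalent to
$$\Phi(s_j+)=-\Phi(s_j-),\qquad \Phi'(s_j+)=-\Phi'(s_j-)+\frac4{a_j}\Phi(s_j-).$$
Change the sign of $\Phi$ on $(s_1,s_2),(s_3,s_4),\dots$. The equations become
$$\mathcal S_k\Phi=0,\qquad \mathcal S_k=-\frac{d^2}{ds^2}+k^2-\sum_j\frac4{a_j}\delta_{s_j}.$$
Let $\Gamma_k$ be the Green's function of $\mathcal S_k$ on $\mathbb R$, and let $\Gamma^0_k(s,s')=e^{-k|s-s'|}/2k$. Define $s_\pm$ by $e^{2s_-}=Q_0+0.6f$ and $e^{2s_+}=1-0.6f$.

\begin{lemma} Let $1/f$ and $1/\eps$ be integers. There is a design such that, for every $k\ge2$, the operator $\mathcal S_k$ is invertible and
\begin{equation}\label{transp}
k\,|\Gamma_k-\Gamma_k^0|\le\eps\quad\text{on }\{s_-,s_+\}^2 .
\end{equation}
Moreover $J$, $\max 1/a_j$ and $\sup_k\|\Gamma_k\|_\infty$ are elementary in $1/f,1/\eps$.
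\end{lemma}

\begin{proof} \emph{Step 1: large $k$.} Call $[\frac12\log Q_{j-1},\frac12\log Q_j]$ the $j$-th cell. It contains $s_j$ and has length at least $a_j$. On an interval of length at least $1/k$ we have $\sup\psi^2\le\frac2k\int(\psi'^2+k^2\psi^2)$. Hence, if $ka_j\ge16$ for all $j$, then $\mathcal S_k\ge\frac12(-d^2/ds^2+k^2)$ and $|\Gamma_k|\le1/k$.

For every design, $s_1-s_-$ and $s_+-s_J$ exceed $f/8$, so
$$\max_{\{s_-,s_+\}^2}|\Gamma_k-\Gamma_k^0|\le e^{-kf/4}\Big(1+\max_{\{s_1,s_J\}^2}|\Gamma_k|\Big).$$
Fix an elementary $K_0\ge16/f$ such that \eqref{transp} holds with $\eps/2$ whenever $k>K_0$ and the last maximum is at most $k^5$.

\emph{Step 2: thin stacks can imitate anything.} Let $\mathsf C_k(a)$ be minus the transfer matrix of $\mathcal S_k$ across a cell with parameter $a$, acting on $(\Phi,\Phi')$. The cell extends $-\frac12\log(1-a)$ to the left of its delta and $\frac12\log(1+a)$ to the right. Multiplying the three factors gives, as $a\to0$,
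$$\mathsf C_k(a)=\begin{pmatrix}1+O(a)&-\frac{k^2-1}{12}a^3(1+O(a))\\[2pt] \frac4a(1+O(a))&1+O(a)\end{pmatrix}.$$
We claim that any matrices in $SL_2(\mathbb R)$, prescribed for $k=2,\dots,K$, can be approximated simultaneously by a product of $24(K+1)+2$ cells of arbitrarily small total length.

Conjugate so that the upper right entry is multiplied by $t^{-3}$ and the lower left entry by $t^3$. As $t\to0$, a cell with $a=t(12\rho^i/b_i)^{1/3}$ followed by one with $a=4t^3\rho^{i}$ then converges to
$$\mathsf B_i=\begin{pmatrix}1&-(k^2-1)\rho^i/b_i\\ \rho^{-i}&1-(k^2-1)/b_i\end{pmatrix}.$$
Take $b_0=b_K=1$ and let $b_i\in[(i+1)^2-2,(i+1)^2]$ for $0<i<K$. Expanding the trace,
$$\rho^{-K}\operatorname{tr}(\mathsf B_K\cdots\mathsf B_0)\longrightarrow-(k^2-1)\prod_{i=1}^{K-1}\Big(1-\frac{k^2-1}{b_i}\Big)\qquad(\rho\to\infty).$$
This has opposite signs on the two faces of the box where $b_{k-1}$ is extremal. Fix a large $\rho$, and let $\mathsf T_k$ be the product of these $2(K+1)$ cells, without conjugation. For small $t$, the Poincar\'e--Miranda theorem lets us equate all the traces $\operatorname{tr}\mathsf T_k$ to any sufficiently small continuous functions of $(b_i)$.

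Where the trace is small, $\det\mathsf T_k=1$ keeps $t^3(\mathsf T_k)_{21}$ away from 0. So for any given reals $x_k$ we can solve $\operatorname{tr}\mathsf T_k=-x_k/(2(\mathsf T_k)_{21})=O(t^3)$, truncating the right side where the trace is not small. By Cayley--Hamilton, a matrix in $SL_2$ of trace $y$ satisfies $\mathsf T^4=(y^3-2y)\mathsf T+(1-y^2)\,\mathrm{Id}$. Therefore
$$\mathsf T_k^4\longrightarrow \mathsf L(x_k)=\begin{pmatrix}1&0\\x_k&1\end{pmatrix}\qquad(t\to0).$$
Finally, for small fixed $a$ we have $\mathsf C_k(a)_{12}\ne0$. The products $\mathsf L(x)\mathsf C_k(a)\mathsf L(x')\mathsf C_k(a)\mathsf L(x'')$ then include every matrix in $SL_2$ with nonzero upper right entry. This proves the claim.

\emph{Step 3: the design.} We choose a target for the product of cells $2,\dots,J-1$, which we think of as having length 0. For $k\le K_0$, choose it so that, when $a_1=a_J=f$, the total transfer matrix is that of $-d^2/ds^2+k^2$. The left side of \eqref{transp} then vanishes. It stays below $\eps/2$ for $a_1,a_J\in[f,f+\alpha]$, where $\alpha\le f/10$ and $1/\alpha$ is elementary.

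Put $K=K_0+\lceil20/\alpha\rceil$. For $K_0<k\le K$ the target is the identity, so that Step 1 applies to the two remaining cells. Thus \eqref{transp} holds for all $k\le K$ and all such $a_1,a_J$, once the middle cells meet their targets within a tolerance whose reciprocal is elementary. The entries of $\mathsf C_k$ are algebraic in $a$. By Step 2 and (QE) we can fix such middle cells with all $1/a_j$ elementary.

Now let $k>K$. Let $u_\pm$ be the solutions decaying at $\pm\infty$, with $u_-(s_1)=u_+(s_J)=1$. Propagating them across the two end cells shows that their Wronskian is
$$\mathcal W_k=\frac{8}{ka_1a_J}\Big(\frac{1-a_J}{1+a_1}\Big)^{k/2}\big(p_{11}XY+p_{10}X+p_{01}Y+p_{00}\big),$$
$$X=\Big(\frac{ka_1}2-1\Big)(1+a_1)^k,\qquad Y=\Big(\frac{ka_J}2-1\Big)(1-a_J)^{-k}.$$
The matrix $(p_{ij})$ depends only on the middle cells and has determinant $\pm1$. So the largest of the four monomials has modulus at least $\sqrt{XY/2}$.

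We have $d\log X/da_1\ge1$. Hence an affine function of $X$ is smaller in modulus than $k^{-2}$ times its larger term only for $a_1$ in a set of length $4k^{-2}$. The same holds for $Y$. Outside a set of pairs $(a_1,a_J)$ of area $12\alpha k^{-2}$, the polynomial is therefore at least $k^{-4}$ times its largest monomial. This gives $|\Gamma_k(s_1,s_J)|=1/|\mathcal W_k|\le k^5$.

Up to a factor $\pm a_1/4$, the value $u_+(s_1)$ is given by the formula for $\mathcal W_k$ with $X$ replaced by $-(1+a_1)^k$, which is smaller in modulus. So $|\Gamma_k(s_1,s_1)|\le k^5$, and likewise at $s_J$. Since $\sum_{k>K}12\alpha k^{-2}<\alpha^2$, some pair $(a_1,a_J)$ gives \eqref{transp} for every $k$.

\emph{Step 4: the bound on $\Gamma_k$.} We have found a design with $a_j\ge1/P$ for an elementary $P$. For any such design, Step 1 settles all $k>K_0+16P$. The remaining conditions \eqref{transp}, with unknowns $a_j$ and $1/\mathcal W_k$, form a solvable formula of elementary length. By (QE) there is a solution with all these $1/|\mathcal W_k|$ elementary, and this bounds $\Gamma_k$.
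\end{proof}

\subsection{Walls.} By uniformization, each orthonormal frame on $\Sigma$ determines a conformal coordinate $z$ centered at its base point, depending smoothly on the frame. Given $M$, dilate $z$ so that $D=\{|z|\le1\}$ has $\sigma(D)=M$. Let $\kappa=\sqrt{M/N}$ be small. On $|z|\le2$ we have $\sigma=\frac M\pi(1+O(\kappa))\,d^2z$ and
$$G=-\log(\sqrt M|z-z'|)+\varphi(z)+\varphi(z')+H(z,z'),\qquad N\varphi=M\big(\tfrac12|z|^2+O(\kappa)\big).$$
Here $H$ is bounded and harmonic in each variable, and $\nabla H=O(\kappa)$. These error bounds also hold for derivatives.

A \emph{wall} consists of a design and integers $n_0,\dots,n_J$ with sum $M$, such that
\begin{equation}\label{delta}
|n_0/M-Q_0|,\quad |n_j/M-q_j|\ \ (j\ge1),\quad M^{-1/2},\quad \kappa\qquad\text{are all at most }\delta .
\end{equation}
It will have $n_j$ points on ring $j$ and enclose $n_0$ other points. Its \emph{parameters} are a frame, angles $\theta_1,\dots,\theta_J$ and a small $\beta\in\mathbb C$. We use three annuli $A\subset Z\subset R$:
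\begin{gather*}
A=\{Q_0+0.6f\le|z|^2\le1-0.6f\},\qquad Z=\{Q_0+0.3f<|z|^2<1-0.3f\},\\
R=\{n_0/M\le|z|^2\le1\}.
\end{gather*}
Let $B$ be the closed disc surrounded by $Z$, and put $B^+=B\cup Z$.

Let $\mathcal H$ be the Hilbert space of harmonic functions on $A$ containing only angular modes $|k|\ge2$, with $\|h\|^2=\frac1{2\pi}\int_A|\nabla h|^2$. Let $\Pi$ be the orthogonal projection onto $\mathcal H$. For $b\in\mathcal H$, let $\varrho(b)$ be the neutral distribution $\psi\mapsto\frac1{2\pi}\int_A\nabla b\cdot\nabla\psi$. Put $\phi=(N-M+n_0)\varphi-n_0\log|z|$. If $\xi$ has mass $n_0$ on the inner side of $A$ and $N-M$ on the outer side, then $U^\xi-\phi$ is harmonic on $A$ with no logarithmic term.

Let $\zeta_p$ run through $e^{i\theta_j}$ times the $n_j$-th roots of unity. Ring $j$ consists of points $z_p$ near $r_j\zeta_p$, and we impose
\begin{equation}\label{slice}
\sum_pz_p=0,\qquad \sum_pz_p^{-1}=M\beta,\qquad \operatorname{Im}\sum_{p\in\text{ring }j}z_p\bar\zeta_p=0\quad(1\le j\le J).
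\end{equation}
Let $\lambda$ have mass $n_j$ on $|z|=r_j$. It is uniform, except for modes $\pm1$ on the first and last circle, chosen so that $\int z\,d\lambda=0$ and $\int z^{-1}d\lambda=M\beta$. With $\mu_z=\sum\delta_{z_p}$ and $h\in\mathcal H$, set
$$\mathcal E(z,h)=I(\mu_z)-I(\lambda)+\int(\phi+h)\,d(\mu_z-\lambda).$$

\begin{lemma} There are a design and a number $P\ge1/\eps$, elementary in $1/f,1/\eps$, such that the following holds for $\eta=P^{-10}$, $\delta=\eta^3$ and $|\beta|\le\eta^{3/4}$. It remains true if $P$ is increased.

\emph{(a)} For $\|h\|\le2\eta M$, the function $\mathcal E(\cdot,h)$ has a locally unique critical point subject to \eqref{slice}. It is smooth in $h$ and the parameters, and $z_p-r_j\zeta_p$ has Lipschitz norm at most $\sqrt\eta$ on each ring. The critical value $\Psi(h)$ satisfies
$$\|\nabla\Psi(0)\|\le\eps\eta M,\qquad\|\nabla^2\Psi\|\le\eps .$$

\emph{(b)} There is a measure $\tau$ on $R$, equal to $\frac M\pi d^2z$ plus a term in modes $\pm1$ that is linear in $\beta$, such that $|\tau-\sigma|\le\sqrt\eta\,\sigma$ on $R$. The function $V=U^{\lambda-\tau}$ is constant on each side of $R$. On $R\setminus Z$, at distance $d$ from $\partial R$, it exceeds the adjacent constant by a nonnegative amount between $d^2/2-\sqrt\eta M$ and $2d^2+\sqrt\eta M$.

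\emph{(c)} Let $e=I(\lambda)-I(\tau)+\int\phi\,d(\lambda-\tau)$. There is $e^*$, independent of the parameters, such that $|e|,|e^*|\le PM^2$ and
$$|\beta|^2/P-\eps\eta^2\le M^{-2}\big(\Psi(0)+e-e^*\big)\le P|\beta|^2+\eps\eta^2 .$$
\end{lemma}

\begin{proof} Take the design from Lemma 1, with $\eps$ replaced by a small multiple of $f\eps$. In this proof $P$ denotes elementary quantities, and the final $P$ exceeds all of them. We have
$$\frac2M\partial_{z_p}\mathcal E=\bar z_p-\frac{n_0}{Mz_p}-\frac1M\sum_{q\ne p}\frac1{z_p-z_q}+\frac2M\partial h(z_p)+O(\kappa).$$

\emph{Smoothness.} On ring $j$ write $z_p=r_j\zeta_p+w_p$, where $w=\sum c_k\zeta^{1+k}$ and $-n_j/2<k\le n_j/2$. Let $\|w\|_1=\sum(1+|k|)|c_k|$, and let $\|\cdot\|_0$ be the algebra norm $\sum|c_k|$. We claim that the right side above is a $C^2$ map of $(w,h/M)$, from $\|w\|_1+\|h\|/M\le1/P$ into the norm $\|\cdot\|_0$, with derivatives bounded by $P$.

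The $O(\kappa)$ term takes values in Lipschitz functions, whose Fourier series converge absolutely. The other nonsingular terms are convergent power series in the algebra. Within one ring,
$$\frac1{z_p-z_q}=\frac1{\zeta_p-\zeta_q}\Big(r_j+\frac{w_p-w_q}{\zeta_p-\zeta_q}\Big)^{-1}.$$
The difference quotient is a combination of monomials $\zeta_p^a\zeta_q^b$ whose coefficients sum to at most $\|w\|_1$ in modulus. Moreover $n_j^{-1}\sum_{q\ne p}\zeta_q^b/(\zeta_p-\zeta_q)$ equals $\zeta_p^{b-1}$ times a number in $[-\frac12,\frac12]$. Expanding the inverse proves the claim. At $w=h=0$ the map has size at most $P\delta$.

\emph{Linearization.} Summing over the $n$-th roots of unity $\zeta\ne1$, one has
$$\sum\frac{1-\zeta^{1+k}}{(1-\zeta)^2}=\frac{n-1-|k|(n-|k|)}2\qquad(|k|\le n).$$
Up to an error $P\delta$, the derivative of the equations of ring $j$ with respect to its own displacement is therefore
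$$w\mapsto\sum_k\Big(\overline{c_{-k}}+\big(1-|k|a_j(1-|k|/n_j)\big)c_k\Big)\zeta^{k-1}.$$
Different rings couple through terms of size $Pe^{-|k|/P}$, which respect the splitting into pairs $\pm k$ up to exponentially small errors. Beyond an elementary threshold for $|k|$, the diagonal term dominates and gains the required factor $|k|$. Below it, the block $\pm k\ne0$ is within $P\delta$ of the system \eqref{lin} and its rotated copy. For $k\ge2$ these systems have elementary inverses by Lemma 1, since a right side only makes the jump conditions inhomogeneous. For $k=0$ the operator is $c_0\mapsto2\operatorname{Re}c_0$, and the last constraint in \eqref{slice} and its multiplier account for the imaginary part.

For $k=1$, the multipliers of the first two constraints act as a potential $h=\alpha_+e^s+\alpha_-e^{-s}$. The constraints themselves prescribe $\Phi-h$ on both sides of the rings. Shift $s$ so that the cells fill $[0,t]$. Each $\mathsf C_1(a)$ is lower triangular, with lower left entry $(4-2a^2)/(a\sqrt{1-a^2})$, and their product is
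$$\begin{pmatrix}e^{-t}&0\\c&e^t\end{pmatrix},\qquad 1\le c\le P .$$
Since $c>2\sinh t$, the data determine $\alpha_\pm$ uniquely. If $\Phi-h$ is $e^s$ inside and $0$ outside, we find
\begin{equation}\label{dip}
\alpha_-=-\frac1{1-e^{-2t}}\cdot\frac{c+2\sinh t}{c-2\sinh t}.
\end{equation}
So the Lagrange system has an elementary inverse, and the implicit function theorem gives the critical point.

\emph{Proof of \emph{(a)}.} We have $\nabla\Psi(h)[\tilde h]=\sum\tilde h(z_p)$. The first-order effect of $\beta$ lies in modes $\pm1$, so $\|\nabla\Psi(0)\|\le P(\delta+|\beta|^2)M$. Up to an error $P\eta^{3/4}$, the Hessian of $\Psi$ is the pairing of $\tilde h$ with the charge that $h$ induces through \eqref{lin}. Suppose that $\Phi-h$ is $xe^{ks}$ inside and $ye^{-ks}$ outside, and that $\tilde h=\tilde\alpha_+e^{ks}+\tilde\alpha_-e^{-ks}$. By Green's formula the pairing is
\begin{equation}\label{pair}
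k(\tilde\alpha_+y+\tilde\alpha_-x).
\end{equation}
Write $h$ as a combination of $\Gamma_k^0(\cdot,s_\pm)$. Then $\Phi-h$ is the same combination of $(\Gamma_k-\Gamma_k^0)(\cdot,s_\pm)$ outside the rings. Also $\|\tilde h\|^2\gtrsim fk(\tilde\alpha_+^2e^{2ks_+}+\tilde\alpha_-^2e^{-2ks_-})$, and likewise for $h$. Hence \eqref{transp} bounds \eqref{pair} by $\frac\eps2\|h\|\|\tilde h\|$.

\emph{Proof of \emph{(b)} and \emph{(c)}.} The parameter $\beta$ creates the potential $M\operatorname{Re}(\beta z)$ inside and none outside. In the normalization of \eqref{dip}, stationarity and \eqref{pair} show that the rings pay the second-order energy $-\alpha_-/2$ for this. Creating the same potentials by charges on $s=0$ and $s=t$ costs only
$$\frac14(1+\coth t)=\frac1{2(1-e^{-2t})}.$$
By \eqref{dip}, this is smaller by at least $1/P$. Move these two layers slightly into the interior of $R\setminus Z$ and thicken them slightly, keeping the moments $\int z$ and $\int z^{-1}$. Doing so on a scale $1/P$ preserves half of the gap. Adding them to $\frac M\pi d^2z$ defines $\tau$.

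Now $\Psi(0)+e$ is the energy of $\mu_z$ minus that of $\tau$, both in the field $\phi$. Taylor expansion in $\beta$, with error $P(\delta+|\beta|^3)M^2$, gives (c). The measure $\lambda-\tau$ annihilates all integer powers of $z$, so $V$ is constant on each side of $R$. Its radial part has Laplacian $2+O(\kappa)$ on $R\setminus Z$ and zero derivative on $\partial R$. The remaining part is at most $P|\beta|M$ and vanishes in a $1/P$-neighborhood of $\partial R$ in the chart. This gives (b).
\end{proof}

We think of $\tau$ as the molten wall. Suppose that $\xi$ has mass $n_0$ in $B$ and $N-M$ outside $B^+$, vanishes on $Z$, and is nonnegative near $R$. Integrating $V$ against $\xi$ and using (b) gives
\begin{equation}\label{melt}
I(\xi+\lambda)\ge I(\xi+\tau)+e,
\end{equation}
with equality if $\xi$ does not charge the interior of $R$.

\subsection{A minimization problem.} Walls come in levels $\ell=1,\dots,L$, with $f_\ell=10^{-3}\ell^{-2}$.

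There is an elementary $\Lambda_\ell$ with the following property. A disc or a rescaled copy of $\Sigma$, if large compared with $\sqrt{\Lambda_\ell m}/f_\ell$, can be filled up to a fraction $f_\ell$ by disjoint discs of radii $(1+f_\ell)\sqrt M$, with integers $M\in[m,\Lambda_\ell m]$. To see this, take $O(\log(1/f_\ell))$ successive maximal packings. Choose each radius so small that the neighborhoods of the earlier boundaries are negligible. Each packing then covers a fixed fraction of what is left.

Below, $C$ denotes constants that are elementary in $\ell$ and independent of $\eps_\ell$ and of the design. We choose $\eps_\ell$ small in terms of these. Lemma 2 then gives $P_\ell\ge\Lambda_\ell$, which we take increasing in $\ell$, and $\eta_\ell,\delta_\ell$. Put $\gamma_\ell=\eps_\ell^{1/2}\eta_\ell^2$. Note that $P_\ell$ is elementary in $\ell$.

Set $m_{L+1}=N$, $m_\ell=\lceil(\log m_{\ell+1})^2\rceil$ for $2\le\ell\le L$, and $m_1=\lfloor m_2^{1/3}\rfloor$. Here $L$ is maximal subject to $m_2\ge m_*$, where $m_*$ is a large constant. Thus $m_1$ is bounded independently of $N$. The $m_\ell$ grow like a tower whose height is proportional to $\ell$, while the $P_\ell$ are elementary. For large $m_*$ we therefore have
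\begin{equation}\label{scales}
m_\ell\ge P_{\ell+1}^{1000},\qquad m_\ell^3\le m_{\ell+1}\le e^{\sqrt{m_\ell}}\qquad(1\le\ell\le L).
\end{equation}

We now fix a rooted tree. The root has $n_0=N$ and $B=\Sigma$. Its children are walls of level $L$, with sizes $M_v\in[m_L,\Lambda_Lm_L]$ taken from a packing of $\Sigma$ as above. A wall $w$ of level $\ell+1$ has children of level $\ell$. Their sizes $M_v\in[m_\ell,\Lambda_\ell m_\ell]$ are taken from a packing of the planar disc of radius $(1-f_\ell)\sqrt{n_0(w)}$. Thus
\begin{equation}\label{fill}
(1-5f_\ell)\,n_0(w)\le\sum_{v\text{ child of }w}M_v\le n_0(w),\qquad n_0(v)\ge(1-5f_\ell)M_v .
\end{equation}
For every wall we fix integers satisfying \eqref{delta}. For each leaf, meaning a wall of level 1, we keep $M$ and $n_0$ fixed and allow $m_1^{10}$ different vectors $(n_1,\dots,n_J)$. We call these its \emph{types}; there are enough of them because $J\ge20$. For now, fix one type for each leaf. By \eqref{scales}, the descendants $u$ of a wall $v$ satisfy
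\begin{equation}\label{small}
\sum_uP_uM_u^2\le M_v^{3/2}\le\eps_v\eta_v^2M_v^2 .
\end{equation}

A \emph{state} consists of a subtree containing the root, parameters for its walls with $|\beta_v|\le\eta_v^{3/4}$, and \emph{free points}. For each vertex $w$ of the subtree and its children in the subtree, we require:
\begin{itemize}
\item $D_v\subset B_w$ for each child $v$;
\item $D_u\cap B_v^+=\emptyset$ for distinct children $u,v$;
\item there are $n_0(w)-\sum_vM_v$ free points in $B_w\setminus\bigcup_vB_v^+$.
\end{itemize}
The states form a compact set. Let $\nu$ be the sum of all $\lambda_v$ and the Dirac masses at the free points. It has mass $N$. Put
$$g_v=\Pi_v(U^{\nu-\lambda_v}-\phi_v),\qquad (Tb)_v=\sum_{u\ne v}\Pi_vU^{\varrho_u(b_u)} .$$
The annuli $A_v$ are disjoint, so $0\le2I(\sum\varrho_v(b_v))\le\sum\|b_v\|^2$. Removing the diagonal blocks shows that $T$ is symmetric with $\|T\|\le1$.

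Put actual rings $z_v$ satisfying \eqref{slice} in place of the $\lambda_v$, and define $b_v\in\mathcal H_v$ by $\langle b_v,h\rangle=\int h\,d\mu_{z_v}$. Since $\mu_{z_v}-\lambda_v$ annihilates $1$, $z$ and $z^{-1}$, the energy of the resulting $N$ points is exactly
\begin{equation}\label{exact}
E=I(\nu)+\sum_v\mathcal E_v(z_v,0)+\langle b,g\rangle+\tfrac12\langle b,Tb\rangle .
\end{equation}

Let $\chi$ be a smooth cutoff equal to 1 on $[0,1]$ and 0 on $[3,\infty)$, and set
$$\tilde\Psi(h)=\Psi(0)+\chi\big(\|h\|^2/(\eta M)^2\big)\big(\Psi(h)-\Psi(0)\big).$$
On all of $\mathcal H$ we have
$$|\tilde\Psi-\Psi(0)|\le C_0\eps\eta^2M^2,\qquad\|\nabla\tilde\Psi\|\le C_0\eps\eta M,\qquad\|\nabla^2\tilde\Psi\|\le C_0\eps.$$
Consider
$$\mathcal L(b,h)=\sum_v\tilde\Psi_v(h_v)+\langle b,g-h\rangle+\tfrac12\langle b,Tb\rangle .$$
Its Hessian is a small perturbation of a constant operator whose inverse has norm at most 2. So $\mathcal L$ has a unique critical point, which satisfies $h=g+Tb$ and $b_v=\nabla\tilde\Psi_v(h_v)$. The critical value $\mathcal L_*$ obeys
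\begin{equation}\label{res}
|\mathcal L_*-\mathcal L(b',h')|\le C_0\|\nabla\mathcal L(b',h')\|^2\qquad\text{for all }(b',h').
\end{equation}
We minimize over all states the function
$$F=I(\nu)+\mathcal L_*-\sum_v(e_v^*+\gamma_vM_v^2).$$
It is continuous with values in $(-\infty,\infty]$, so a minimizer exists. Fix one and write
$$\varrho_v=\varrho_v(b_v),\qquad\omega=\nu+\sum_v\varrho_v,\qquad c_v=\Psi_v(0)-e_v^*-\gamma_vM_v^2 .$$

A \emph{competitor} is a state obtained by deleting a set $\mathcal D$ of walls, inserting a set $\mathcal D'$, and changing free points. The other walls keep their parameters. We allow $n$ of the free points to be replaced by probability measures with bounded potentials. Each must be supported on positions allowed for that point and have diameter at most $d$, where $d\ge 2$. Let $\nu'$ be the resulting measure, let $\mathcal A$ be the union of the annuli $A_v$ of the kept walls, and put
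$$\omega^\flat=\nu+\sum_{v\text{ kept}}\varrho_v,\qquad\omega'=\nu'+\sum_{v\text{ kept}}\varrho_v .$$

\begin{lemma} Every competitor satisfies
\begin{align*}
0\le{}& I(\omega')-I(\omega^\flat)+\sum_{\mathcal D'}c_v-\sum_{\mathcal D}c_v+\frac1{100}\int_{\mathcal A}|\nabla U^{\omega'-\omega^\flat}|^2\\
&+C_0\sum_{\mathcal D\cup\mathcal D'}\eps_v\eta_v^2M_v^2+C_0n\log d .
\end{align*}
\end{lemma}
\begin{proof} First let $n=0$. For arbitrary $(b,h)$,
$$I(\nu)+\mathcal L(b,h)=I\Big(\nu+\sum\varrho_v(b_v)\Big)+\sum_v\big[\tilde\Psi_v(h_v)-\langle b_v,h_v\rangle-S_v(b_v)\big].$$
Here the self-interaction $S_v$ depends only on $b_v$ and the parameters of $v$, and $S_v(0)=0$. Let $b^\flat$ equal $b$ on the kept walls and 0 on the others. We evaluate this identity for the minimizer at $(b^\flat,g+Tb^\flat)$, and for the competitor at $(b^\flat,g'+T'b^\flat)$.

For a deleted or inserted wall, the bracket is $\Psi_v(0)+O(\eps_v\eta_v^2M_v^2)$. For a kept wall, the bracket is stationary at the original $h_v$ and has Hessian $O(\eps_v)$. On the kept walls, both new fields differ from the original one by a vector of squared norm at most
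$$C_0\sum_{\mathcal D}\|b_v\|^2+C_0\int_{\mathcal A}|\nabla U^{\omega'-\omega^\flat}|^2 .$$
Together with $\|\nabla\tilde\Psi_v\|\le C_0\eps_v\eta_vM_v$, this also controls the errors in \eqref{res}. Minimality of $F$ gives the inequality.

For $n>0$, sample the $n$ points independently and take expectations. The missing self-energy of each law costs at most $C_0\log d$. So does its contribution to the variance, because
\begin{equation}\label{logbound}
\int_{\mathcal A}|\nabla U^{\delta_x-\delta_y}|^2\le C_0\log(2+d(x,y))
\end{equation}
for points at distance at least 1 from $\mathcal A$.
\end{proof}

\subsection{The structure of a minimizer.}

\begin{lemma} In a minimizer, every wall satisfies $|\beta_v|<\eta_v^{3/4}$ and $\|h_v\|<\eta_vM_v$. None of the geometric constraints is active, and the free points have distance more than $2$ from every $Z_v$. Distinct free points have distance at least $1/C_0$.
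\end{lemma}
\begin{proof} \emph{Melting a wall.} Fix a wall $v$ and drop its index. Delete $v$ and its descendants, treating the measures $\lambda_u$ of the descendants as diffuse free points. Write $\omega^\flat=\xi+\lambda$ and $W=U^{\xi+\tau}$. Let $\overline W$ be the mean of $W$ on $R$.

Replace $\lambda$ by the diffuse points $\tau+t\psi\sigma|_R$, where $t=\sqrt\gamma$ and $\psi$ is $-\operatorname{sign}(W-\overline W)$ minus its mean. Lemma 3, together with \eqref{melt}, Lemma 2(c) and \eqref{small}, gives
$$\frac{|\beta|^2M^2}P+t\int_R|W-\overline W|\,d\sigma\le C_0(t^2+\gamma)M^2 .$$
Hence $|\beta|<\eta^{3/4}$ and
\begin{equation}\label{flat}
\frac1{\sigma(R)}\int_R|W-\overline W|\,d\sigma\le C\eps^{1/4}\eta M .
\end{equation}
The function $U^\xi-\phi=W-(U^\tau+\phi)$ is harmonic on $Z$. Up to $O(\kappa M)$, the function $U^\tau+\phi$ has only the modes $0,\pm1$. Interior estimates give $\|\Pi(U^\xi-\phi)\|\le C\eps^{1/4}\eta M$. This differs from $h_v$ only by the contribution of the $\varrho_u$ of the descendants, which is at most $M^{3/4}$ by \eqref{small}. Thus $\|h_v\|<\eta M$.

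We will also use that $U^\omega$ equals $W+V$ plus the potentials of $\varrho_v$ and of the $\varrho_u$ of the descendants. Take two points of $R\setminus Z$, and any subfamily of these distributions whose annuli are at distance at least 1 from both. By Cauchy--Schwarz and \eqref{logbound}, its potential differs between the two points by at most
\begin{equation}\label{neg}
C\eps\eta M+C_0M^{3/4}\sqrt{\log M}\le\sqrt\eta M .
\end{equation}

\emph{Siblings do not touch.} Suppose that $D_u$ meets $\partial B_v^+$ for a sibling $u$. The lens $D_u\cap D_v$ has width at least $\sqrt M/C$, and it lies in the outer strips of both $R_u\setminus Z_u$ and $R_v\setminus Z_v$. By \eqref{flat} and \eqref{neg}, the mean oscillation of $V_v-V_u$ on the lens is at most $C\sqrt\eta M$. By Lemma 2(b), after subtracting the outer constants, $V_v-V_u$ exceeds $M/C$ on a part of the lens of area $M/C$ and is below $-M/C$ on another such part. This is a contradiction.

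\emph{Nothing approaches $Z$.} Suppose that a free point $x$, or the disc $D_u$ of a child, comes within distance 2 of $Z$. Let $\xi_0$ be $\delta_x$ in the first case and the normalized measure $\lambda_u$ in the second. Its support is within $M^{1/3}$ of $Z$.

By Lemma 2(b) and \eqref{flat}, there is a point $y$ in the same strip of $R\setminus Z$, close to $\partial R$, such that
$$W(y)\le\overline W+\sqrt\eta M,\qquad V(y)\le\min_{\operatorname{supp}\xi_0}V-M/C .$$
On $R$ we have $\Delta(W-U^{\xi_0})\le2\sqrt\eta$. The mean value inequality and \eqref{flat} give $W-U^{\xi_0}\ge\overline W-C\sqrt\eta M$ on $\operatorname{supp}\xi_0$.

Delete the child $u$, if there is one, and the child whose disc $B^+$ contains $y$, if there is one. Delete their descendants too, and treat all their measures $\lambda$ as diffuse points. Then replace $\xi_0$ by $\delta_y$. By \eqref{neg}, we get $I(\omega')-I(\omega^\flat)\le-M/C+C\sqrt\eta M$. By \eqref{scales}, all other terms in Lemma 3 are at most $M^{3/4}$. This is again a contradiction.

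\emph{Separation.} For a free point $x$, let $\delta_x^*$ be uniform on the unit circle of the chart centered at $x$ with $M=1$. Then $U^{\delta_x-\delta_x^*}$ is $\log^+(1/|z|)$ plus a constant of size $O(1/N)$. Replacing $\delta_x$ by $\delta_x^*$ in Lemma 3 gives $\sum_{x'\ne x}\log^+(1/|z(x')|)\le C_0$.
\end{proof}

\begin{lemma} Let $w$ be a vertex of a minimizer whose children have level $\ell$. The children of $w$ that are missing from the minimizer have total size at most $f_\ell\, n_0(w)$.
\end{lemma}
\begin{proof} Write $n=n_0(w)$, and let $\omega^{\rm out}$ be the part of $\omega$ outside $B_w$. Let $\mu_*$ minimize $I(\omega^{\rm out}+\mu)$ over positive measures of mass $n$ on $B_w$, with the diagonal included in the energy. For the root, $\mu_*=\sigma$. By Frostman's theorem and the regularity of a disc \cite[Chapter I]{saff}, the function $\Theta=U^{\omega^{\rm out}+\mu_*}-\text{const}$ is continuous and nonnegative on $B_w$, and it vanishes on $\operatorname{supp}\mu_*$. For every such $\mu$ of finite energy,
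\begin{equation}\label{split}
I(\omega^{\rm out}+\mu)=I(\omega^{\rm out}+\mu_*)+\int\Theta\,d\mu+I(\mu-\mu_*).
\end{equation}

We first show that there is room for all children in the region where $\mu_*=\sigma$. Let $w$ be a wall and use its chart and constants. Let $\mu_0=\frac M\pi d^2z$ on $|z|^2\le n/M$. By \eqref{flat}, the terms with positive powers of $z$ in the expansion of $U^\xi-\phi$ on $Z$ sum to at most $C\sqrt\eta M$ on $B_w$. Up to $O(\kappa M)$, these terms are the nonradial potential of the charges outside the wall. The nonradial contributions of $\lambda_w$ and $\varrho_w$ obey the same bound. So, up to an error $C\sqrt\eta M$, the function $U^{\omega^{\rm out}+\mu_0}$ is constant on $\operatorname{supp}\mu_0$ and larger on the rest of $B_w$.

The function $U^{\mu_*-\mu_0}$ is subharmonic off $\operatorname{supp}\mu_*$, so it attains its maximum on that support. It follows that $\Theta\le C\sqrt\eta M$ on $\operatorname{supp}\mu_0$. If $\Theta(z_0)>0$, the maximum principle for $\Theta-M|z-z_0|^2/4$ on $\{\Theta>0\}$ gives $\sup_{|z-z_0|\le r}\Theta\ge Mr^2/4$. Hence $\Theta=0$ and $\mu_*=\sigma$ on $|z|\le(1-f_\ell)\sqrt{n/M}$. By the choice of the tree, this region contains disjoint discs $D_v$ for all children of $w$.

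We now build a competitor. Delete all present descendants of $w$, and insert all children on these discs with $\beta_v=0$. Let $\mu'$ be $\mu_*$ with $\sigma|_{D_v}$ replaced by $\frac{M_v}\pi d^2z$ in the chart of each child. Poincar\'e's inequality on the discs gives $I(\mu'-\mu_*)\le C_0\delta_\ell^2\sum M_v^2$. Use $\mu'-\sum\tau_v$ as diffuse free points. The equality case of \eqref{melt} gives
$$I(\omega')=I(\omega^{\rm out}+\mu')+\sum_{\rm all}e_v .$$

For the minimizer, apply \eqref{melt} to the present children one at a time. Then replace each free point $\delta_x$ in $B_w$ by $\delta_x^*$. This gives a positive measure $\mu$ of mass $n$ on $B_w$ with
$$I(\omega^\flat)\ge I(\omega^{\rm out}+\mu)+\sum_{\rm present}e_v-C_0n .$$
None of these replacements changes the field on $\mathcal A$. The gradient term in Lemma 3 is thus at most $I(\mu-\mu_*)+I(\mu'-\mu_*)$, and its first part is cancelled by \eqref{split}.

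By Lemma 2(c), $c_v+e_v\ge-(\gamma_\ell+\eps_\ell\eta_\ell^2)M_v^2$ for the present children, and $c_v+e_v\le-(\gamma_\ell-\eps_\ell\eta_\ell^2)M_v^2$ for the inserted ones. By \eqref{scales}, \eqref{fill} and \eqref{small}, the deeper descendants and the sampling error contribute at most $C_0\sum_{\rm all}M_v^{3/2}$. Lemma 3 therefore yields
$$\gamma_\ell\sum_{\rm missing}M_v^2\le C_0\eps_\ell\eta_\ell^2\sum_{\rm all}M_v^2 .$$
Hence $\sum_{\rm missing}M_v\le C_0\Lambda_\ell\sqrt{\eps_\ell}\,n\le f_\ell n$.
\end{proof}

\subsection{Proof of Theorem 1.}
\begin{proof} \emph{A minimizer gives a critical point.} By Lemma 4, the cutoffs and the constraints are inactive near a minimizer. For a state $p$ near it, let $X(p)$ consist of the free points and the rings given by Lemma 2(a) for the fields $h_v$. Since $b_v=\nabla\Psi_v(h_v)$ represents $\mu_{z_v}$ and $h=g+Tb$, identity \eqref{exact} shows that
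\begin{equation}\label{EF}
E(X(p))=F(p)+\sum_v(e_v^*+\gamma_vM_v^2).
\end{equation}
It also shows that $E$ is stationary at $X(p)$ under all motions of the rings that preserve \eqref{slice}.

Conversely, every configuration near $X(p)$ determines a state. Choose the frames as smooth functions of their base points. Moving a base point translates $z$ up to a relative error $O(\kappa)$, so the first equation in \eqref{slice} locally determines the base point. The other two equations then determine $\beta$ and $\theta$. This defines a submersion with section $X$, whose fibers are given by \eqref{slice}. At a minimizer, $dE$ vanishes on the fiber and, by \eqref{EF}, on the section. Hence $dE=0$.

Comparing with the states that have no walls gives $F(p)\le\min E$. By \eqref{EF}, the excess energy is at most $2N\sum_\ell P_\ell\Lambda_\ell m_\ell\le N(\log N)^3$.

\emph{The critical point remembers its tree.} Neighbors on a ring have distance at most $P/\sqrt M$, which is much less than $1/C_0$. Different rings are more than distance 1 apart, and each free point is at least $1/C_0$ from every other point. So the rings are the nontrivial components of the graph that joins points closer than $1/C_0$.

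The number of points on a ring reveals its level. Each ring bounds a small disc, and two rings of the same level belong to the same wall exactly when these discs are nested. Nesting also gives the parent of each wall. The congruence class of $X(p)$ thus determines the subtree, as an unordered rooted tree, and the types of its leaves.

\emph{Counting.} Let the full tree have $S$ leaves. For each of the $m_1^{10S}$ assignments of types, choose a minimizer. By \eqref{fill} and Lemma 5, the leaves present in it have total size at least $N\prod(1-11f_\ell)\ge N/2$. So their number $s$ is at least $N/(2\Lambda_1m_1)$.

To recover the assignment from the congruence class, it is enough to give the types of the $S-s$ missing leaves and, for each present wall, its place among the children of its parent in the full tree. A leaf has at most $\Lambda_2m_2\le m_1^4$ possible places. There are at most $N/m_\ell$ walls of level $\ell\ge2$, and each has at most $e^{2\sqrt{m_\ell}}$ places. One congruence class therefore arises from at most
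$$m_1^{10(S-s)}\,m_1^{4s}\,\exp\Big(\sum_{\ell\ge2}\frac{2N}{\sqrt{m_\ell}}\Big)\le m_1^{10S}\exp\Big(-6s+\frac{4N}{m_1^{3/2}}\Big)$$
assignments. There are thus at least $\exp(N/(\Lambda_1m_1))$ classes. Since $m_1$ is bounded independently of $N$, the theorem follows.
\end{proof}

\subsection{Proof of the Corollary.}
\begin{proof} We return to the original normalization. By \cite[Theorem 1 and Corollary]{stein}, any $N$ points on a compact surface satisfy
$$W_2\Big(\frac1N\sum\delta_{x_i},dx\Big)\lesssim_\Sigma\sqrt{\frac{\log N}N}+\frac{|E|^{1/2}}N\qquad\text{and}\qquad E\gtrsim_\Sigma-N\log N .$$
Since $G$ has mean value 0, we have $\min E\le0$. Hence our critical points satisfy $|E|\lesssim N(\log N)^3$.
\end{proof}

\subsection{Proof of Theorem 2.}
\begin{proof} On the unit sphere, the critical points are the solutions of
$$\sum_{j\ne i}\frac{x_i\times x_j}{\|x_i-x_j\|^2}=0\qquad(1\le i\le N).$$
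Clear denominators and add the equations $\|x_i\|^2=1$ and $t\prod_{i<j}\|x_i-x_j\|^2=1$. This identifies the critical set with an algebraic set in $\mathbb R^{3N+1}$ defined by polynomials of degree at most $2N^2$. Milnor \cite{milnor} showed that polynomials of degree at most $d$ in $\mathbb R^n$ define a set with at most $d(2d-1)^{n-1}$ components. This gives the upper bound.

For the lower bound, fix the types and a subtree. Let $\mathcal X$ be the set of configurations $X(p)$, where $p$ runs over the minimizers with this subtree. It is compact, and we claim that it is also open in the critical set.

Let $X'$ be a critical point near $X(p)\in\mathcal X$, and let $p'$ be the state it determines. Its rings are constrained critical points in their own fields. By the local uniqueness in Lemma 2(a) and the uniqueness of the critical point of $\mathcal L$, we get $X'=X(p')$. The critical set is semialgebraic, hence locally connected by piecewise smooth paths, so $E(X')=E(X(p))$. By \eqref{EF}, $p'$ is a minimizer. This proves the claim.

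Thus $\mathcal X$ is a union of components, and the typed tree is constant on each of them. The count in the proof of Theorem 1 therefore applies to components.
\end{proof}

\end{document}
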